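\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\title{A Short Proof of Two Bounds for the Acyclic Chromatic Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theo]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
The \emph{acyclic chromatic index} $a'(G)$ is the smallest number of colors in a proper edge coloring of $G$ with no two-colored cycle. Let $G$ have maximum degree $\Delta$. Bernshteyn used the Local Cut Lemma to prove that $a'(G)\leq 3\Delta+o(\Delta)$ when $G$ excludes a fixed bipartite subgraph $H$, and that $a'(G)\leq(2+\eps)\Delta+o(\Delta)$ when the girth of $G$ is large in terms of $\eps$. We obtain both results from one elementary induction, about a page long. It gives the stronger bound $a'(G)\leq 2\Delta+o(\Delta)$ for all $H$-free graphs, and hence for all graphs of girth at least five.
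\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph with maximum degree $\Delta$. In a proper edge coloring of $G$, a cycle is \emph{bichromatic} if it carries only two colors. Proper edge colorings without such cycles are \emph{acyclic}, and the \emph{acyclic chromatic index} $a'(G)$ is the smallest number of colors for which one exists. The central problem about this parameter is the following.

\begin{conj}[Fiam\v{c}ik \cite{Fiamcik}; Alon, Sudakov, Zaks \cite{ASZ}]\label{conj}
Every graph $G$ has an acyclic edge coloring with $\Delta+2$ colors.
\end{conj}

Alon, McDiarmid, and Reed \cite{AMR} proved that $a'(G)\leq 64\Delta$. The coefficient of $\Delta$ has since been reduced several times: to $16$ by Molloy and Reed \cite{MR}, to $4$ by Esperet and Parreau \cite{EP}, to $3.569$ by Fialho, de Lima, and Procacci \cite{FLP}, and to $3.142$ in a recent preprint of Kirousis, Livieratos, and Singh \cite{KLS}.\footnote{The bound $2\Delta-1$ was claimed in \cite{KL}, but the later paper \cite{KLS} does not list it among the known results. We also recall an announcement by Delcourt, Lang, and Postle that $(1+o(1))\Delta$ colors always suffice, although we have not seen a written proof. Neither claim is used here.}

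For graphs that are locally sparse, Bernshteyn proved two better bounds. He attributes the extension of the first from $H=C_4$ to general $H$ to Esperet and de Verclos.

\begin{theo}[Bernshteyn \cite{B}]\label{theo:H}
Fix a bipartite graph $H$. Graphs $G$ with no subgraph isomorphic to $H$ satisfy $a'(G)\leq 3\Delta+o(\Delta)$.
\end{theo}

\begin{theo}[Bernshteyn \cite{B}]\label{theo:girth}
Given $\eps>0$, one can choose $c$ so that graphs $G$ of girth at least $c$ satisfy $a'(G)\leq(2+\eps)\Delta+o(\Delta)$.
\end{theo}

The proof of Theorem~\ref{theo:H} in \cite{B} bounds the number of cycles of each length through an edge and feeds the resulting series into the Local Cut Lemma \cite{LCL}. Achlioptas, Iliopoulos, and Sinclair \cite{AIS} gave an algorithmic proof based on the same cycle counts. The Local Cut Lemma can also be replaced by the counting method of Rosenfeld \cite{R} (see also Wanless and Wood \cite{WW}). This shortens the proof but leaves the series unchanged, and the series diverges below $3\Delta$ colors. Accordingly, Theorem~\ref{theo:girth} is proved in \cite{B} by a separate argument with two stages. One random coloring avoids bichromatic cycles of length $O(\log\Delta)$, and a second one, with five types of bad events, destroys the longer cycles. Cai, Perarnau, Reed, and Watts \cite{CPRW} replaced $2+\eps$ by $1+\eps$ in Theorem~\ref{theo:girth} through a considerably longer semi-random argument.

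We prove a single statement that contains both theorems.

\begin{theo}\label{theo:main}
Fix an integer $t\geq 2$. Graphs $G$ with no subgraph isomorphic to $K_{t,t}$ satisfy
\[
a'(G)\leq 2\Delta+O\bigl(\Delta^{1-1/(5t)}\bigr),
\]
where the implicit constant depends only on $t$.
\end{theo}

\begin{remk}
Every bipartite $H$ lies in some $K_{t,t}$, so Theorem~\ref{theo:H} follows, with no error term at all once $\Delta$ is large. The case $t=2$ gives Theorem~\ref{theo:girth} with $c=5$ for every $\eps$.
\end{remk}

Instead of enumerating cycles, we remove the first edge of a two-colored path and apply induction to the rest. The proof needs no form of the Local Lemma, no sum over cycle lengths, and no second coloring stage. Its only outside ingredient is the K\H{o}v\'ari--S\'os--Tur\'an theorem, and Theorem~\ref{theo:girth} does not need even that.

Several of the ideas are borrowed. An inductive bound on the cost of adding one constraint underlies the Lov\'asz Local Lemma, as well as \cite{LCL} and \cite{R}. Setting aside $2\Delta$ colors so that recoloring can preserve properness is done in \cite{EP}, and also by Achlioptas and Iliopoulos \cite{AI}, who reach $(2+o(1))\Delta$ for graphs of bounded degeneracy. Giotis, Kirousis, Psaromiligkos, and Thilikos \cite{GKPT} exploit, in the analysis of an algorithm, the fact that a two-colored path has a constant chance of stopping at each vertex. The count of paths of length $3$ is taken from \cite{B}. What we add is the induction in Lemma~\ref{lemma:main}, in which edges already traversed keep their colors but are ignored when looking for cycles.

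Section~\ref{sec:lemma} contains this lemma. Sections~\ref{sec:H} and~\ref{sec:girth} apply it to $K_{t,t}$-free graphs and to graphs of girth at least five.

\section{The recoloring lemma}\label{sec:lemma}

In this section, $\Delta$ may be any positive integer that bounds the degrees of $G$. Write $E=E(G)$. We identify paths and cycles with their edge sets, and their \emph{length} is the number of edges. Fix $0<\eps\leq 1$ and assume that
\begin{equation}\label{eq:sparse}
\text{any two vertices of $G$ are joined by at most $\eps^5\Delta^2/256$ paths of length $3$.}
\end{equation}

A \emph{coloring} will always mean a proper edge coloring of the whole of $G$ from a fixed palette of $k=\lfloor(2+\eps)\Delta\rfloor$ colors. To \emph{recolor} an edge is to give it a different color while keeping the coloring proper. An edge and its neighbors carry at most $2\Delta-1$ colors, so \emph{in every coloring, every edge can be recolored in at least $\eps\Delta$ ways}.

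\begin{defn}
Let $\F$ be a family of colorings and let $S\subseteq E$. We call $\F$ \emph{$S$-closed} if recoloring an edge of $S$ in a member of $\F$ always produces a member of $\F$. Let $\F_S$ consist of the members of $\F$ with no bichromatic cycle contained in $S$. Let $\F^{e,a}$ consist of the members of $\F$ in which the edge $e$ has color $a$, and write $\F^{e,a}_S=(\F^{e,a})_S$.
\end{defn}

If $\F$ is $S$-closed, then it is $T$-closed for every $T\subseteq S$, and $\F^{e,a}$ is $(S\setminus\{e\})$-closed for every edge $e$ and color $a$.

An \emph{$(a,b)$-path from $u$ to $v$} is a $uv$-path of length at least $3$, odd or even, whose colors read $a,b,a,b,\ldots$ starting from $u$. Set
\[
p=\frac{\eps}{12\Delta},\qquad \theta=1+\frac{\eps}{3}.
\]

\begin{lemma}\label{lemma:main}
Assume \eqref{eq:sparse}. For every $S\subseteq E$ and every $S$-closed family $\F$, the following hold.
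\begin{enumerate}
\item[\upshape(i)] For all vertices $u\neq v$ and colors $a$, $b$, at most $p|\F_S|$ members of $\F_S$ have an $(a,b)$-path from $u$ to $v$ contained in $S$.
\item[\upshape(ii)] For every $e\in E\setminus S$, we have $|\F_S|\leq\theta|\F_{S\cup\{e\}}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|$, for all families at once. Suppose both statements hold for all proper subsets of $S$, which is vacuous when $S=\emptyset$. Putting back the edges of a set $R\subseteq S$ one at a time and applying (ii), we get
\begin{equation}\label{eq:restore}
|\F_{S\setminus R}|\leq\theta^{|R|}|\F_S|.
\end{equation}
We first prove (i), treating paths of length $3$ and longer paths separately.

\smallskip
\textsc{Paths of length $3$.} Let $P\subseteq S$ be a $uv$-path of length $3$, and suppose that it is colored $a,b,a$ in exactly $n$ members of $\F_S$. In each of them, recolor the three edges of $P$ in turn, in all possible ways. The original is recovered by resetting $P$ to $a,b,a$, so we obtain at least $(\eps\Delta)^3n$ distinct members of $\F_{S\setminus P}$. Thus $n\leq\theta^3|\F_S|/(\eps\Delta)^3$ by \eqref{eq:restore}. By \eqref{eq:sparse} and $\theta\leq 4/3$, all such paths together account for at most
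\begin{equation}\label{eq:short}
\frac{\eps^5\Delta^2}{256}\cdot\frac{(4/3)^3}{(\eps\Delta)^3}\,|\F_S|=\frac{\eps}{9}\,p|\F_S|
\end{equation}
members of $\F_S$.

\smallskip
\textsc{Longer paths.} Let $S_u$ be the set of edges of $S$ at $u$, and let
\[
m=\sum_{e\in S_u}|\F^{e,a}_S|.
\]
By properness, $m$ is the number of members of $\F_S$ that use the color $a$ on $S_u$. We claim that
\begin{equation}\label{eq:stop}
(1+\eps)m\leq\theta|\F_S|.
\end{equation}
We may assume $m>0$. Choose $e\in S_u$ with $|\F^{e,a}_S|\geq m/\Delta$. Recoloring $e$ in the members of $\F^{e,a}_S$ yields at least $\eps m$ distinct colorings in which $a$ does not appear at $u$. These colorings, and the $m$ colorings above in which it does, all belong to $\F_{S\setminus\{e\}}$. So \eqref{eq:stop} follows from \eqref{eq:restore}.

Now suppose that $\varphi\in\F_S$ has an $(a,b)$-path from $u$ to $v$ in $S$ of length at least $4$, with first edge $e=uw$. Then $\varphi\in\F^{e,a}_{S\setminus\{e\}}$, and the rest of the path is a $(b,a)$-path from $w$ to $v$ in $S\setminus\{e\}$. Apply (i) and then (ii) to the set $S\setminus\{e\}$ and the family $\F^{e,a}$. The number of such $\varphi$ is therefore at most
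\begin{equation}\label{eq:long}
\sum_{e\in S_u}p\,|\F^{e,a}_{S\setminus\{e\}}|
\;\leq\; p\theta m
\;\leq\;\frac{\theta^2}{1+\eps}\,p|\F_S|
\;\leq\;\Bigl(1-\frac{\eps}{9}\Bigr)p|\F_S|,
\end{equation}
where we used \eqref{eq:stop} and $(1+\eps)(1-\eps/9)-\theta^2=2\eps(1-\eps)/9\geq 0$. The sum of \eqref{eq:short} and \eqref{eq:long} gives (i) for $S$ and every $S$-closed family.

\smallskip
\textsc{Adding an edge.} To prove (ii), let $e=uv\in E\setminus S$. A coloring $\varphi\in\F_S\setminus\F_{S\cup\{e\}}$ has a bichromatic cycle in $S\cup\{e\}$ through $e$. By properness, this cycle has length at least $4$. Deleting $e$ from it leaves an $(a,b)$-path from $u$ to $v$ in $S$, for $b=\varphi(e)$ and some color $a$. Each family $\F^{e,b}$ is $S$-closed, so (i) and $k\leq 3\Delta$ give
\[
|\F_S|-|\F_{S\cup\{e\}}|\;\leq\;\sum_{a,b}p\,|\F^{e,b}_S|\;=\;kp|\F_S|\;\leq\;\frac{\eps}{4}|\F_S|.
\]
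Since $\theta(1-\eps/4)=1+\eps(1-\eps)/12\geq 1$, this proves (ii).
\end{proof}

\begin{corl}\label{corl:main}
If $0<\eps\leq 1$, all degrees in $G$ are at most $\Delta$, and \eqref{eq:sparse} holds, then $a'(G)\leq(2+\eps)\Delta$.
\end{corl}

\begin{proof}
The family $\F$ of all colorings is $S$-closed for every $S$. It is nonempty, because $k\geq 2\Delta$ colors suffice to color the edges greedily. Adding the edges of $G$ one by one and using Lemma~\ref{lemma:main}(ii), we find that $|\F_E|\geq\theta^{-|E|}|\F|>0$. Every member of $\F_E$ is acyclic.
\end{proof}

\section{Graphs without a complete bipartite subgraph}\label{sec:H}

To verify \eqref{eq:sparse}, we count paths as in \cite{B}, using the following classical estimate.

\begin{theo}[K\H{o}v\'ari, S\'os, Tur\'an \cite{KST}]\label{theo:KST}
For each integer $t\geq 2$ there is a constant $C_t>0$ such that every $K_{t,t}$-free graph on at most $n$ vertices has at most $C_tn^{2-1/t}$ edges.
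\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix vertices $u\neq v$. The middle edge of a $uv$-path of length $3$ has both ends in $N(u)\cup N(v)$, a set of at most $2\Delta$ vertices, and each edge is the middle of at most two such paths. By Theorem~\ref{theo:KST}, the number of these paths is at most
\[
2C_t(2\Delta)^{2-1/t}\leq 8C_t\Delta^{2-1/t}.
\]
Hence \eqref{eq:sparse} holds with $\eps=(2048\,C_t)^{1/5}\Delta^{-1/(5t)}$. Choose an integer $\Delta_0=\Delta_0(t)$ such that $\eps\leq 1$ whenever $\Delta\geq\Delta_0$. For these $\Delta$, Corollary~\ref{corl:main} gives
\[
a'(G)\leq 2\Delta+(2048\,C_t)^{1/5}\Delta^{1-1/(5t)}.
\]
For smaller $\Delta$, the same argument with $\Delta_0$ as the degree bound gives $a'(G)\leq 3\Delta_0$, which the implicit constant absorbs.
\end{proof}

\section{Graphs with girth at least five}\label{sec:girth}

Theorem~\ref{theo:girth} has now been proved, but a direct count avoids Theorem~\ref{theo:KST} and improves the error term.

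\begin{corl}
If $G$ has no $4$-cycle and $\Delta\geq 1024$, then $a'(G)\leq 2\Delta+4\Delta^{4/5}$.
\end{corl}

\begin{proof}
Two distinct vertices have at most one common neighbor. A $uv$-path of length $3$ is thus determined by its second vertex, and there are at most $\Delta$ such paths. Apply Corollary~\ref{corl:main} with $\eps=4\Delta^{-1/5}\leq 1$, for which $\eps^5\Delta^2/256=4\Delta$.
\end{proof}

\section{Concluding remarks}

Inequality \eqref{eq:stop} is the reason long cycles need no separate stage. Estimating the $\Delta$ possible continuations of a path individually costs a factor of about $\Delta/(\eps\Delta)=1/\eps$ per edge. This is affordable only when $\eps>1$, that is, with more than $3\Delta$ colors. In a proper coloring the continuations are mutually exclusive, and \eqref{eq:stop} replaces $1/\eps$ by $\theta^2/(1+\eps)<1$.

Two obstacles separate this argument from Conjecture~\ref{conj}. We require every edge to be recolorable in every coloring, which rules out a leading coefficient below $2$. We also require \eqref{eq:sparse}, which fails for dense graphs such as $K_{\Delta,\Delta}$. That hypothesis enters only in \eqref{eq:short}, and we do not know whether the argument can be adapted to do without it.

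\begin{thebibliography}{99}
\small

\bibitem{AI} D.~Achlioptas and F.~Iliopoulos. Focused stochastic local search and the Lov\'asz Local Lemma. arXiv:1507.07633.

\bibitem{AIS} D.~Achlioptas, F.~Iliopoulos, and A.~Sinclair. Beyond the Lov\'asz Local Lemma: point to set correlations and their algorithmic applications. arXiv:1805.02026.

\bibitem{AMR} N.~Alon, C.~McDiarmid, and B.~Reed. Acyclic coloring of graphs. \emph{Random Structures Algorithms} 2 (1991), 277--288.

\bibitem{ASZ} N.~Alon, B.~Sudakov, and A.~Zaks. Acyclic edge colorings of graphs. \emph{J. Graph Theory} 37 (2001), 157--167.

\bibitem{B} A.~Bernshteyn. New bounds for the acyclic chromatic index. arXiv:1412.6237.

\bibitem{LCL} A.~Bernshteyn. The Local Cut Lemma. arXiv:1601.05481.

\bibitem{CPRW} X.~S.~Cai, G.~Perarnau, B.~Reed, and A.~B.~Watts. Acyclic edge colourings of graphs with large girth. arXiv:1411.3047.

\bibitem{EP} L.~Esperet and A.~Parreau. Acyclic edge-coloring using entropy compression. \emph{European J. Combin.} 34 (2013), 1019--1027.

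\bibitem{FLP} P.~M.~S.~Fialho, B.~N.~B.~de Lima, and A.~Procacci. A new bound on the acyclic edge chromatic number. \emph{Discrete Math.} 343 (2020), 112037.

\bibitem{Fiamcik} J.~Fiam\v{c}ik. The acyclic chromatic class of a graph (in Russian). \emph{Math. Slovaca} 28 (1978), 139--145.

\bibitem{GKPT} I.~Giotis, L.~Kirousis, K.~I.~Psaromiligkos, and D.~M.~Thilikos. Acyclic edge coloring through the Lov\'asz Local Lemma. \emph{Theoret. Comput. Sci.} 665 (2017), 40--50. Corrected version: arXiv:1407.5374.

\bibitem{KL} L.~Kirousis and J.~Livieratos. The acyclic chromatic index is less than the double of the max degree. arXiv:1901.07856.

\bibitem{KLS} L.~Kirousis, J.~Livieratos, and A.~Singh. An improvement on the bound for the acyclic chromatic index. arXiv:2602.14859.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3 (1954), 50--57.

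\bibitem{MR} M.~Molloy and B.~Reed. Further algorithmic aspects of the local lemma. \emph{Proc. 30th ACM Symposium on Theory of Computing} (1998), 524--529.

\bibitem{R} M.~Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.} 27(3) (2020), P3.43.

\bibitem{WW} I.~M.~Wanless and D.~R.~Wood. A general framework for hypergraph colouring. arXiv:2008.00775.

\end{thebibliography}

\end{document}
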